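\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Cor]{Remark}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}}
\def\Gal{\operatorname{Gal}} \def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}} \def\End{\operatorname{End}}
\def\adj{\operatorname{adj}} \def\dv{\operatorname{div}}
\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}} \def\F{{\mathbb F}} \def\E{{\mathbb E}}
\def\Pr{{\mathbb P}} \def\e{\varepsilon} \def\bk{{\mathbf k}}
\def\cF{{\mathcal F}} \def\cO{{\mathcal O}} \def\cE{{\mathcal E}}
\def\cK{{\mathcal K}} \def\cL{{\mathcal L}}

\begin{document}

\title{Norms and units at special points of $Y(1)^n$}
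\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $F$ be a non-zero polynomial in $n$ variables over a number
  field. We determine the asymptotic size of the norm of $F(P)$ as $P$
  runs through a strict sequence of special points of $Y(1)^n$. The
  coordinates of $P$ must avoid a set of exceptional discriminants and
  a set of exceptional quadratic fields, each with $O(X^\e)$ members
  up to $X$.

  We deduce that, with such exceptions, the special points at which
  $F$ is an algebraic unit lie on finitely many special subvarieties
  that do not meet the hypersurface $F=0$. The main step is a lower
  bound for $|F(P)|$ which is polynomial in the discriminants and in
  the size of $P$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}

We use the $j$-invariant as the coordinate on $Y(1)$. For a special
point $p\in Y(1)$ we write $K(p)$ for its CM field, $\Delta(p)$ for
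the discriminant of its endomorphism ring and $h(p)$ for its absolute
logarithmic Weil height. For a special point $P\in Y(1)^n$ we put
$D(P):=\max_i|\Delta(P_i)|$ and let $O_P\subset\C^n$ be its Galois
orbit over $\Q$. For $x\in\C^n$ we put
$\|x\|:=\max(1,|x_1|,\ldots,|x_n|)$.

The modular polynomials are denoted $\Phi_N$, with $\Phi_1=x-y$. A
special point is \emph{$M$-separated} if $\Phi_N(P_i,P_k)\ne0$ for all
$i\ne k$ and $N\le M$. A sequence of special points is \emph{strict}
if each proper special subvariety contains only finitely many of its
terms. Equivalently, every $|\Delta(P_i)|$ tends to infinity and for
each $M$ the terms are eventually $M$-separated.

A number $0<\e<1$ is fixed throughout. We call a set of discriminants
\emph{thin} if it has $O(X^\e)$ members with $|\Delta|\le X$. In
\S\ref{sec:fields} we define a set $\cK_*$ of imaginary quadratic
fields whose discriminants form a thin set. It depends only on $\e$
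and is empty under the generalized Riemann hypothesis. Given a set
$\cE$ of discriminants, we call a special point $P$
\emph{$\cE$-regular} if $\Delta(P_i)\notin\cE$ and $K(P_i)\notin\cK_*$
for every $i$. Implied constants may depend on $n$, on $\e$ and on the
polynomial under discussion. We do not claim that they are effective.

\subsection{Results for norms and units}

The Andr\'e-Oort theorem of Pila \cite{pila} describes the special
points at which a polynomial $F$ vanishes. Binyamini \cite{bin:ao}
made it effective outside one Siegel-Tatuzawa field, and the recent
exclusion of Landau-Siegel zeros \cite{oai:siegel} disposes of that
field. We study the corresponding question over the integers: when
$F(P)$ does not vanish, how much of it is divisible by primes? Our
main result is the following.

\begin{Thm}\label{thm:norm}
  Let $\F$ be a number field and $0\ne F\in\F[x_1,\ldots,x_n]$. There
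  is a thin set $\cE$ such that, along every strict sequence of
  $\cE$-regular special points,
  \begin{equation}\label{eq:norm}
    \frac{\log|N_{\F(P)/\Q}F(P)|}{[\F(P):\Q]}
    =3\sum_{i=1}^n\deg_{x_i}F\cdot\log|\Delta(P_i)|+o(\log D(P)).
  \end{equation}
\end{Thm}

Ih's conjecture (see \cite{bir}) predicts that torsion points which
are integral with respect to a non-special divisor are not Zariski
dense. Theorem~\ref{thm:norm} gives the modular analog for points that
are integral at all primes, outside the exceptional sets.

\begin{Cor}\label{cor:units}
  Let $F\in\bar\Q[x_1,\ldots,x_n]$. There are a thin set $\cE$ and a
  finite union $\Sigma$ of special subvarieties, disjoint from
  $\{F=0\}$, such that $\Sigma$ contains every $\cE$-regular special
  point $P$ for which $F(P)$ is an algebraic unit.
\end{Cor}

In particular, for all but $O(X^\e)$ fundamental discriminants with
$|\Delta|\le X$, no tuple of singular moduli of discriminant $\Delta$
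lying outside $\Sigma$ makes $F$ a unit.

For $n=1$ finiteness without exceptions is due to Habegger
\cite{hab:units}; see also Bilu-Habegger-K\"uhne \cite{bhk} and, for
$S$-units, Herrero-Menares-Rivera-Letelier \cite{hmrl}. In dimension
two, Gross-Zagier \cite{gz} factored the norms for $F=x_1-x_2$, and Li
\cite{li} showed that $F=\Phi_N$ takes no unit values at special
points. These results use either linear forms in elliptic logarithms,
which measure the distance to a fixed point, or explicit formulas for
special divisors. Neither tool applies to a general hypersurface, and
we know of no earlier result of this kind for one. Proofs of the
Zilber-Pink conjecture \cite{oai:zp} and of Vojta's conjecture in
bounded degree (as reported in \cite{vojta-report}) have just been
announced. The first statement concerns exact intersections and the
second excludes our points, whose degrees grow. Our proofs use none of
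these recent results.

\begin{Rem}
  We fall short of the full conjecture in two ways. First, we cannot
  show that $\cE$ is finite. Second, we treat units rather than
  $S$-units. If every prime in a finite set $S$ splits in all the
  fields $K(P_i)$, then the valuations of $F(P)$ above $S$ are bounded
  by Habegger's Tate-Voloch theorem \cite{hab:tv}. In that case
  \eqref{eq:norm} also holds for the part of the norm prime to $S$.
\end{Rem}

\subsection{Results for the distance to a hypersurface}

The obstacle to Theorem~\ref{thm:norm} is that one very small
conjugate of $F(P)$ could cancel the contribution of all the others.
Liouville's inequality permits values that are exponentially small in
a power of $D(P)$. We replace it by a polynomial bound.

\begin{Thm}\label{thm:lower}
  Let $0\ne F\in\C[x_1,\ldots,x_n]$. There are a thin set $\cE$ and
  constants $M,\lambda$ such that
  \begin{equation}\label{eq:lower}
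    |F(P)|\ge\bigl(D(P)\,\|P\|\bigr)^{-\lambda}
  \end{equation}
  for every $M$-separated special point $P$ with no $\Delta(P_i)$ in
  $\cE$.
\end{Thm}

Here the coefficients are arbitrary complex numbers. In this
generality $\cE$ cannot be finite: take $F=x_1-\alpha$, where $\alpha$
is the limit of a very rapidly converging sequence of distinct
singular moduli.

Let $|F|_1$ be the sum of the absolute values of the coefficients of
$F$. We measure proximity to the closure of $\{F=0\}$ in
$(\mathbb P^1)^n$ by
\begin{equation}
  \delta_F(x):=\log|F|_1+\sum_i\deg_{x_i}F\cdot\log^+|x_i|-\log|F(x)|\ \ge0.
\end{equation}
Theorem~\ref{thm:norm} and Corollary~\ref{cor:units} are deduced from
the following estimate.

\begin{Thm}\label{thm:prox}
  Let $0\ne F\in\C[x_1,\ldots,x_n]$. There is a thin set $\cE$ such
  that, along every strict sequence of $\cE$-regular special points,
  \begin{equation}
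    \frac1{\#O_P}\sum_{Q\in O_P}\delta_F(Q)=o(\log D(P)).
  \end{equation}
\end{Thm}

\subsection{Overview of the proof}

There are three ways in which the average in Theorem~\ref{thm:prox}
could be large:
\begin{enumerate}
\item A few conjugates are extremely close to $\{F=0\}$.
\item A positive proportion of them is within a small negative power
  of $D(P)$.
\item Terms of $F$ cancel at the conjugates near the cusp, which carry
  most of the height.
\end{enumerate}

\subsubsection{The closest conjugates}

The first possibility is excluded by Theorem~\ref{thm:lower}. Its
proof counts the rational points of the set where $|F|$ is tiny. The
Pila-Wilkie theorem \cite{pw} says nothing about this set, because it
is open. We prove a variant in which the exceptional locus consists
only of semialgebraic subsets that are not too short. We then use the
differential equation of $j$, and the Ax-Schanuel theorem of
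Pila-Tsimerman \cite{pt}, to show that $F$ cannot be tiny along such a
subset away from an explicit degenerate locus.

The idea of counting rational points near a definable set in order to
bound small values outside a sparse set of exceptions is due to
Habegger \cite{hab:approx}, who applied it to sums of roots of unity.
His theorem needs a polynomially bounded structure and so does not
reach the cusp. Differential equations are used to locate degenerate
loci in \cite{bin:ao} and, with distance estimates on compact sets, in
\cite{bin:fol}.

\subsubsection{The bulk of the orbit}

When several coordinates share a CM field, the orbit $O_P$ is far
smaller than the product of its projections, and Duke's theorem does
not control it. Following Edixhoven \cite{edix} we use Galois elements
which act as Hecke correspondences of small degree. As in
\cite{bin:ao}, they are chosen to fix the coordinates belonging to
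other fields. If many conjugates were close to $\{F=0\}$, the matrices
of these correspondences would give too many rational points for the
same counting lemma.

\subsubsection{The cusp}

Cancellation near the cusp requires two coordinates whose periods have
comparable large imaginary parts. If they share a CM field, we find a
third curve in their isogeny class which is much closer to the cusp.
The bound for its height limits how often this can happen.

\section{Auxiliary results}

\subsection{Special points and their conjugates}

Let $\cF$ be the standard fundamental domain in the upper half-plane.
We apply $j$ to tuples coordinatewise. On $\cF$ we have
\begin{equation}\label{eq:j-size}
  \log^+|j(\tau)|=2\pi\Im\tau+O(1).
\end{equation}
For $Q\in O_P$ we let $\tau(Q)\in\cF^n$ be its preimage and put
$y_i=y_i(Q):=\Im\tau_i(Q)$ and $y:=\max_iy_i$. The symbols $\Pr$ and
$\E$ denote proportion and average over $O_P$. We write $\E[f;B]$ for
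the average of $f\cdot1_B$. Singular moduli are algebraic integers, so
\begin{equation}\label{eq:h-y}
  h(P_i)=\E\log^+|Q_i|=2\pi\,\E y_i+O(1).
\end{equation}

A period of discriminant $\Delta$ has the form
$\tau=(-b+\sqrt\Delta)/2a$, and hence $\Im\tau\le\sqrt{|\Delta|}/2$.
If $\tau\in\cF$ then $|b|\le a\le\sqrt{|\Delta|/3}$. Thus $\Re\tau$ and
$(\Im\tau)^2$ are rational numbers of height at most $2|\Delta|$, where
the height of a fraction in lowest terms is the larger absolute value
of its numerator and denominator.

By \cite{bfz}, distinct singular moduli with discriminants at most $T$
in absolute value differ by at least $T^{-4}$. The roots of
$\Phi_N(p,\cdot)$ are singular moduli with discriminants at most
$N^2|\Delta(p)|$ in absolute value. Therefore
\begin{equation}\label{eq:sep}
  \Phi_N(P_i,P_k)=0\quad\text{or}\quad|\Phi_N(P_i,P_k)|\ge D(P)^{-c(N)}.
\end{equation}

We need a form of the near-disjointness of ring class fields
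(cf.~\cite{kuhne}). Put $e:=2^{n+1}$. Let $\cO_{K,f}$ be the order of
conductor $f$ in $K$, and $K[f]$ its ring class field.

\begin{Lem}\label{lem:galois}
  Let $K_1,\ldots,K_r$ be distinct imaginary quadratic fields, where
  $r\le n$. Every $e$-th power in $\Gal(K_1[f]/K_1)=\Pic(\cO_{K_1,f})$
  extends to an automorphism of $\bar\Q$ which is trivial on
  $K_2[f],\ldots,K_r[f]$.
\end{Lem}
\begin{proof}
  Let $G$ be the Galois group of $K_1\cdots K_r$ over $\Q$, and
  $\chi_s$ its character attached to $K_s$. Extend a given element of
  $\Gal(K_1[f]/K_1)$ to an automorphism $\sigma$ of $\bar\Q$. Then
  $\sigma^2$ fixes every $K_s$. Conjugation by a lift of $c\in G$ acts
  on $\Gal(K_s[f]/K_s)$ as the power $\chi_s(c)$. By orthogonality of
  characters, $\prod_c(c\sigma^2c^{-1})^{\chi_1(c)}$ is trivial on
  $K_s[f]$ for $s>1$ and equals $\sigma^{2\#G}$ on $K_1[f]$. Finally
  $2\#G$ divides $e$.
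\end{proof}

\subsection{The exceptional fields}
\label{sec:fields}

Let $K$ have discriminant $-d_K$ and character $\chi_K$. We put $K$ in
$\cK_*$ if $L(s,\chi_K)$ has a zero with $\Re s>1-\e/10$ and
$|\Im s|\le d_K$. By the zero density theorem
\cite[Theorem~12.2]{mont}, the number of such fields with $d_K\le X$
is $O(X^{3\e/4}\log^{14}X)$.

\begin{Lem}\label{lem:fields}
  Let $K\notin\cK_*$.
  \begin{enumerate}
  \item If $K(p)=K$ then
    $h(p)=3\log|\Delta(p)|+O(\log\log|\Delta(p)|)$.
  \item Let $\theta>0$. If $T\ge d_K$ is large in terms of $\theta$,
    then $\gg_\theta T^\theta/\log T$ primes up to $T^\theta$ split in
    $K$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  The explicit formula \cite[\S19]{dav}, truncated at height
  $\min(x,d_K)$, gives
  $\psi(x,\chi_K)\ll(x^{1-\e/10}+x/d_K)\log^2(xd_K)$. We use this for
  $\log x\le d_K^{1/5}$ and the Siegel-Walfisz theorem for larger $x$.
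  The result is
  \begin{equation*}
    \psi(x,\chi_K)\ll x/\log^2x\qquad\text{for }x\ge(\log d_K)^{40/\e}.
  \end{equation*}
  This proves (2). By partial summation it also gives
  $(L'/L)(1,\chi_K)\ll\log\log d_K$. By the Chowla-Selberg formula for
  orders \cite{nt}, the stable Faltings height of $p$ is
  \begin{equation*}
    h_{\mathrm{Fal}}(p)=\tfrac14\log|\Delta(p)|+\tfrac12(L'/L)(1,\chi_K)
    +O\Bigl(1+\sum_{\ell\mid\Delta(p)}\frac{\log\ell}\ell\Bigr).
  \end{equation*}
  Since $|h(p)-12h_{\mathrm{Fal}}(p)|\ll\log(2+h(p))$ by
  \cite[Proposition~2.1]{sil}, we obtain (1).
\end{proof}

\subsection{Equidistribution of CM-points}

The Weyl sums in Duke's theorem \cite{duke}, extended to all
discriminants in \cite{cu}, save a power of $|\Delta|$ and grow
polynomially in the spectral parameter. Kowalski's appendix to
\cite{bin:ao} makes this dependence explicit. Applying it to smooth
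cutoff functions gives the following.

\begin{Thm*}[Duke, Clozel-Ullmo]
  There is an absolute $\delta_0>0$ such that, among the periods
  $\tau\in\cF$ of discriminant $\Delta$,
  \begin{enumerate}
  \item the proportion with $\Im\tau>Y$ is $O(1/Y)$ for
    $1\le Y\le|\Delta|^{\delta_0}$;
  \item for fixed $Y$, the proportion with $\Im\tau\le Y$ lying in a
    given disc of radius $r\ge|\Delta|^{-\delta_0}$ is $O_Y(r^2)$.
  \end{enumerate}
\end{Thm*}

It follows that if $K(P_i)\notin\cK_*$ and $U\ge2$ then
\begin{equation}\label{eq:low-weight}
  \E[y_i;\,y_i\le U]\ll\log U.
\end{equation}
For $U\le|\Delta(P_i)|^{\delta_0}$ this comes from integrating (1).
For larger $U$ it comes from \eqref{eq:h-y} and
Lemma~\ref{lem:fields}.

\subsection{Functional transcendence}

The function $j$ satisfies
\begin{equation}\label{eq:ode}
  \frac{J'''}{J'}-\frac32\Bigl(\frac{J''}{J'}\Bigr)^2
  +\frac{J^2-1968J+2654208}{2J^2(J-1728)^2}\,(J')^2=0.
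\end{equation}
We use the following case of the differential Ax-Schanuel theorem.

\begin{Thm*}[{\cite[Theorem~1.3]{pt}}]
  Let $\bk$ be a field of characteristic zero. Let
  $J_1,\ldots,J_r\in\bk[[z]]$ be non-constant solutions of
  \eqref{eq:ode}, and let $z_1,\ldots,z_r\in t\bk[[t]]$ be non-zero and
  algebraic over $\bk(t)$. If no two of the series $J_i(z_i(t))$ are
  related by a modular polynomial, then these series are algebraically
  independent over $\bk$.
\end{Thm*}

\section{Estimates for points near a hypersurface}

In this section definable means definable in $\R_{\mathrm{an},\exp}$.
The restriction of $j$ to $\cF$ is definable \cite{ps}. A
semialgebraic set or map has \emph{complexity} at most $b$ if it is
described by at most $b$ polynomials of degree at most $b$. We write
$Z(\Q,H)$ for the set of rational points of $Z$ whose coordinates have
height at most $H$.

We recall the uniform parametrization theorem
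\cite[Corollary~5.2]{pw}. Given $r$ and a definable family of subsets
of $[-1,1]^m$ of dimension at most $k$, every member is a union of
boundedly many images of $C^r$ maps from open unit cubes of dimension
at most $k$, with all derivatives of order at most $r$ bounded by $1$.

\subsection{Rational points of sets without long semialgebraic subsets}

In the next lemma it matters that $\beta$ and $\lambda_0$ do not
depend on the family. The sets to which we apply it are defined in
terms of these constants.

\begin{Lem}\label{lem:count}
  Given $m,b$ and $\eta>0$ there are $\beta,\lambda_0$ with the
  following property. Let $\{Z_t\}$ be a definable family of subsets of
  $\R^m$. There is a constant $c$ such that for all $t$, all $H\ge2$
  and $\rho>0$, and every semialgebraic function $\phi\colon W\to\R$
  of complexity at most $b$ with $W\subset\R^m$, one of the following
  holds.
  \begin{enumerate}
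  \item The image of $(Z_t\cap W)(\Q,H)$ under $\phi$ is covered by
    $cH^\eta$ intervals of length $\rho$.
  \item There is a semialgebraic set $\Gamma\subset Z_t\cap W$ of
    complexity at most $\beta$ such that $\phi(\Gamma)$ contains an
    interval of length $\rho H^{-\lambda_0}$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  We use induction on $m$, the case $m=0$ being trivial. We may split
  $W$ into boundedly many pieces of bounded complexity. Inverting a
  coordinate preserves heights, so we may assume $W\subset[-1,1]^m$.

  Suppose first that $\dim W<m$. On each cell of $W$ some coordinate
  projection to $\R^{m-1}$ is injective. It does not increase heights,
  so the lemma for $W$ follows by induction. After removing a set of
  this kind we may assume that $W$ is open and $\phi$ is $C^1$.

  Let $W_0$ be the subset where $|\partial_i\phi|\le\rho$ for all $i$.
  A $C^1$ parametrization of $W_0$ shows that $\phi(W_0)$ is covered
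  by boundedly many intervals of length $\rho$. It remains to treat
  each of the sets
  \begin{equation*}
    Z':=\{u\in Z_t\cap W:\pm\partial_i\phi(u)>\rho\}.
  \end{equation*}
  Let $\lambda'$ be a constant to be chosen in terms of $m$ and
  $\eta$. If $Z'$ contains a ball of radius $H^{-\lambda'}$, then its
  diameter in the $i$-th direction satisfies (2). Otherwise every
  point of $Z'$ is within $H^{-\lambda'}$ of the boundary
  $\partial Z'$. This boundary has dimension less than $m$ and varies
  in a definable family.

  We claim that $Z'(\Q,H)$ then lies on $O(H^{\eta/2})$ hypersurfaces
  of some degree $d=d(m,\eta)$. If $m=1$ the boundary has boundedly
  many points and $\lambda'=4$ will do. Let $m>1$ and
  $\mu:=\binom{d+m}m$. Take a $C^r$ parametrization of $\partial Z'$,
  with $r$ large in terms of $d$, and divide each domain into cubes of
  side $s$. By the determinant estimate of Bombieri-Pila
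  (see \cite[\S4]{pila:dil}), the determinant of the monomials of degree
  at most $d$, evaluated at $\mu$ points in the image of one cube, is
  $O_{m,d}(s^B)$ with $B\gg_md^{m^2/(m-1)}$. Moving the points by
  $H^{-\lambda'}$ changes it by $O_{m,d}(H^{-\lambda'})$.

  At points of $Z'(\Q,H)$ this determinant is either zero or at least
  $H^{-md\mu}$ in absolute value. Choose $\lambda'$ large in terms of
  $m,d$, and let $s$ be a small constant times $H^{-md\mu/B}$. Then
  the rational points near the image of one cube lie on a hypersurface
  of degree $d$. Since $d\mu/B\ll_md^{-1/(m-1)}$, the number of cubes
  is $O(H^{\eta/2})$ for large $d$. This proves the claim.

  Now apply the case $\dim W<m$, with $\eta/2$, to the intersection of
  $W$ with each hypersurface. The family $\{Z_t\}$ has affected only
  the number of parametrizing maps, and so only the constant $c$.
\end{proof}

\subsection{Small values along a semialgebraic set}

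Let $F\in\C[x_1,\ldots,x_n]$ involve $x_1$, and let
$a(x_2,\ldots,x_n)$ be its leading coefficient with respect to $x_1$.
Let $\mu_M(x)$ be the least of the numbers
\begin{equation}\label{eq:mu}
  |a(x)|,\qquad|x_i|,\ |x_i-1728|\quad(i\ge1),\qquad
  |\Phi_N(x_1,x_i)|\quad(i\ge2,\ N\le M).
\end{equation}

\begin{Lem}\label{lem:jets}
  For every $\beta$ there is $M$ with the following property. Let
  $R\ge2$ and let $\Gamma\subset\cF^n$ be semialgebraic of complexity
  at most $\beta$. Suppose that $\|j(\tau)\|\le R$ and
  $\mu_M(j(\tau))\ge1/R$ on $\Gamma$, and that the values of
  $\Re\tau_1$ or of $\Im\tau_1$ on $\Gamma$ fill an interval of length
  $1/R$. Then $|F(j(\tau))|>R^{-M}$ for some $\tau\in\Gamma$.
\end{Lem}
\begin{proof}
  Suppose that for each $M$ there is a counterexample $\Gamma,R$.
  Constants below are independent of $M$.

  We first produce a holomorphic arc. Let $s$ be the real or imaginary
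  part of $\tau_1$, as in the hypothesis, and choose a semialgebraic
  section $s\mapsto\tau(s)\in\Gamma$ of bounded complexity over the
  interval. Away from boundedly many points, each $\tau_i(s)$ is a
  branch of an algebraic function of bounded degree. These functions
  have boundedly many singular points in $\C$, and the non-constant
  ones take the values $0,1$ boundedly often. Choose a complex disc of
  radius $\gg1/R$ that avoids all these points and whose real diameter
  lies in the interval. Let $s_0$ be its center.

  We have $|\tau_i(s_0)|\ll\log R$ by \eqref{eq:j-size}. Schottky's
  theorem therefore gives $|\tau_i|\le R^{O(1)}$ on the disc of half
  the radius. Put
  \begin{equation*}
    z_i(t):=\tau_i(s_0+t)-\tau_i(s_0),\qquad J_i(z):=j(\tau_i(s_0)+z).
  \end{equation*}
  For a suitable $C$ we have $|z_i(t)|\le1/4$ on $|t|\le R^{-C}$. Also
  $|J_i(z)|\ll R$ on $|z|\le1/2$. The function
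  $f(t):=F(J_1(z_1(t)),\ldots,J_n(z_n(t)))$ is thus bounded by
  $R^{O(1)}$ on $|t|\le R^{-C}$, and by $R^{-M}$ on the real diameter.
  By the two constants theorem, $|f|\le R^{O(1)-c_0M}$ on the disc of
  half the radius, for an absolute $c_0>0$.

  We now pass to a limit. Fix a non-principal ultrafilter on the
  indices $M$. In the ultrapower of $\C$, let $\cO$ be the valuation
  ring of elements bounded by some fixed power of $R$. Its maximal
  ideal consists of the elements bounded by every fixed negative power
  of $R$. Its residue field $\bk$ contains $\C$, and we denote
  reduction by a bar.

  By the Cauchy estimates, $z_i$, $J_i$ and $f$ are power series over
  $\cO$, and $\bar f=0$. Each $\bar z_i$ is algebraic over $\bk(t)$, as
  one sees by scaling its equation so that the largest coefficient is
  $1$. The real or imaginary part of $z_1'(0)$ equals $1$, so
  $\bar z_1\ne0$. On $\cF$ we have $|j'|\gg\min(1,|j|,|j-1728|)$, so
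  $J_i'(0)$ is a unit of $\cO$. Hence each $\bar J_i$ is a non-constant
  solution of \eqref{eq:ode}.

  Put $w_i:=\bar J_i(\bar z_i)$, so that $F(w)=0$ and $w_1\notin\bk$.
  The hypothesis on $\mu_M$ shows that $a(w)$, and $\Phi_N(w_1,w_i)$
  for all $N$ and $i\ge2$, have non-zero constant terms. Among the
  non-constant $w_i$ with $i\ge2$, choose one from each class under
  modular relations. All of $w_2,\ldots,w_n$ are algebraic over the
  field that the chosen ones generate over $\bk$. By the Ax-Schanuel
  theorem, $w_1$ is transcendental over $\bk(w_2,\ldots,w_n)$. Then
  $F(w)=0$ forces $a(w)=0$, a contradiction.
\end{proof}

\subsection{Counting near the hypersurface}

We combine the two lemmas in a form that will be used twice.

\begin{Prop}\label{prop:count}
  Let $F$ be as above. Given $m,b$ and $\eta>0$ there is $M$ such that
  for every $\lambda_1\ge1$ there are $\lambda,c$ with the following
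  property. Let $\psi\colon W\to\cF^n$ be a semialgebraic map of
  complexity at most $b$, with $W\subset\R^m$, and let $R\ge H\ge2$.
  Let $Z$ be the set of $u\in W$ for which $x=j(\psi(u))$ satisfies
  \begin{equation}\label{eq:Z}
    \log\|x\|\le R,\qquad\mu_M(x)\ge(R\|x\|)^{-\lambda_1},\qquad
    |F(x)|\le(R\|x\|)^{-\lambda}.
  \end{equation}
  Then $\psi_1(Z(\Q,H))$ is covered by $cH^\eta$ squares of side
  $R^{-\lambda_1}$.
\end{Prop}
\begin{proof}
  We apply Lemma~\ref{lem:count} to $\phi=\Re\psi_1$ and to
  $\phi=\Im\psi_1$, with exponent $\eta/2$ and $\rho=R^{-\lambda_1}$.
  It suffices to exclude alternative (2). Its constants
  $\beta,\lambda_0$ do not depend on $M,\lambda_1,\lambda$.

  Suppose that $\Gamma\subset Z$ is as in (2). Cut $\psi(\Gamma)$ into
  $O(R)$ slices by the conditions $k\le\max_i\Im\tau_i<k+1$. Their
  complexity is bounded in terms of $m,b,\eta$, and we take $M$ from
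  Lemma~\ref{lem:jets} for this bound. On one of the slices, the values
  of $\Re\tau_1$ or $\Im\tau_1$ fill an interval of length
  $\gg R^{-\lambda_1-\lambda_0-1}$.

  On this slice $\|x\|$ varies by a bounded factor. Let $S$ be its
  infimum there. Lemma~\ref{lem:jets} applies with $(RS)^{\lambda_2}$
  in place of $R$, for some $\lambda_2$ independent of $\lambda$. It
  gives a point with $|F(x)|>(RS)^{-M\lambda_2}$. This contradicts
  \eqref{eq:Z} if we take $\lambda=M\lambda_2$.
\end{proof}

\section{Estimates for Galois orbits}

Throughout this section $P$ runs through a strict sequence of special
points with no $K(P_i)$ in $\cK_*$, and $T:=D(P)$.

\subsection{The compact part}

\begin{Prop}\label{prop:bulk}
  Let $0\ne F\in\C[x_1,\ldots,x_n]$, and fix $Y\ge1$ and $\kappa>0$.
  Then
  \begin{equation*}
    \Pr\bigl(y(Q)\le Y\text{ and }|F(Q)|\le T^{-\kappa}\bigr)\to0.
  \end{equation*}
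\end{Prop}
\begin{proof}
  We use induction on $n$. Constant polynomials are trivial. If $F$
  omits a variable, we apply the inductive hypothesis to the other
  coordinates. After passing to a subsequence and renumbering, we may
  assume that $|\Delta(P_1)|=T$. Suppose that the set $B\subset O_P$
  in question has $\Pr(B)\ge\alpha>0$. Enlarging $Y$, we may assume by
  Duke's theorem that $\Pr(y>Y)<\alpha/10$. We take $T$ large
  throughout.

  \emph{Step 1: Hecke translates.} Let $\theta>0$ be small, and put
  $L:=T^\theta$ and $H:=L^e$. Let $\cL$ be the set of primes
  $\ell\in[L^{1/2},L]$ that split in $K:=K(P_1)$ and divide no
  $\Delta(P_i)$. By Lemma~\ref{lem:fields} we have $\#\cL\ge L^{1/2}$.
  For $\ell\in\cL$, apply Lemma~\ref{lem:galois} to the $e$-th power of
  a prime above $\ell$. This gives a permutation $\sigma_\ell$ of
  $O_P$. It moves each coordinate with field $K$ by a cyclic isogeny of
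  degree $\ell^e$ and fixes the others. Thus
  \begin{equation*}
    \tau_i(\sigma_\ell Q)=g_{\ell,i}\,\tau_i(Q),
  \end{equation*}
  where $g_{\ell,i}$ is a primitive integer matrix of determinant
  $\ell^e$ if $K(P_i)=K$, and is the identity otherwise. If $y\le Y$
  at both $Q$ and $\sigma_\ell Q$, its entries are $O_Y(H^{1/2})$.

  Call $Q$ \emph{free} if $y(Q)\le Y$ and every non-scalar integer
  matrix, with positive determinant and entries at most $H^3$ in
  absolute value, moves $\tau_1(Q)$ a hyperbolic distance at least
  $H^{-20}$. If this fails for a matrix with entries $a,b,c,d$, then
  $|c\tau_1^2+(d-a)\tau_1-b|\ll_YH^{-17}$. So $\tau_1$ is within
  $H^{-8}$ of a root of this non-zero integer polynomial. If
  $8e\theta\le\delta_0$, Duke's theorem bounds the proportion of
  non-free $Q$ with $y\le Y$ by $O_Y(H^{12}H^{-16})=o(1)$.

  Let $B'\subset B$ have $\Pr(B')\ge\alpha/2$, and put
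  $\cL_Q:=\{\ell\in\cL:\sigma_\ell Q\in B'\}$. The average of
  $\#\cL_Q/\#\cL$ is $\Pr(B')$. So this ratio is at least $\alpha/4$
  for a proportion at least $\alpha/4$ of the $Q$. We can therefore
  fix a free $Q$ with
  \begin{equation}\label{eq:many}
    \#\cL_Q\ge\alpha L^{1/2}/4.
  \end{equation}
  We write $\tau:=\tau(Q)$.

  \emph{Step 2: the case $F=\Phi_N(x_1,x_i)$.} Take $B'=B$. Factor
  $\Phi_N(x_1,\cdot)$ and recall that $j$ has ramification at most
  $3$. For each $\ell\in\cL_Q$ we find an integer matrix $h_\ell$, of
  determinant $N$ and with bounded entries, such that
  $g_{\ell,i}\tau_i$ is within $T^{-\kappa'}$ of
  $h_\ell g_{\ell,1}\tau_1$. Here $\kappa'>0$ depends only on $\kappa$
  and $N$. The integer matrix
  \begin{equation*}
    k_\ell:=\adj(g_{\ell,i})\,h_\ell\,g_{\ell,1}
  \end{equation*}
  has entries $O(H)$ and sends $\tau_1$ to within $O(T^{-\kappa'})$ of
  $\tau_i$. Choose $\theta$ with $21e\theta\le\kappa'$. Since $Q$ is
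  free, each $\adj(k_\ell)k_{\ell'}$ is scalar. So all the $k_\ell$ are
  multiples of one primitive matrix $k$. Its determinant divides
  $N\ell^{2e}$ for every $\ell\in\cL_Q$, and hence divides $N$. Note
  that $\ell\nmid N$ for $\ell\in\cL$.

  If $K(P_i)\ne K$ then $k_\ell=h_\ell g_{\ell,1}$ has rank one modulo
  $\ell$. This contradicts $\det k\mid N$.

  So $K(P_i)=K$. Let $q$ and $q'$ be the primitive integral binary
  quadratic forms vanishing at $\tau_i$ and $k\tau_1$. Fix
  $\ell\in\cL_Q$ and put $g:=g_{\ell,i}$. The periods $\tau_i$ and
  $g\tau_i$ have the same discriminant, which is prime to $\ell$. The
  form $q\circ\adj(g)$ vanishes at $g\tau_i$ and has discriminant
  $\ell^{2e}\Delta(P_i)$, so it is divisible by $\ell$. Thus $q$
  vanishes modulo $\ell$ on the image of $\adj(g)$, which is a line.
  The same holds for $q'$, because $k\tau_1$ and
  $gk\tau_1=h_\ell\tau_1(\sigma_\ell Q)$ also have discriminants prime
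  to $\ell$.

  Hence every $\ell\in\cL_Q$ divides the resultant of $q$ and $q'$.
  The resultant has size $T^{O(1)}$, so by \eqref{eq:many} it is zero.
  Then $\tau_i=k\tau_1$, and $P$ is not $N$-separated. This contradicts
  strictness.

  \emph{Step 3: the general case.} We may assume that $F$ involves
  $x_1$. Apply Proposition~\ref{prop:count} with $\eta=1/4e$ and
  $\lambda_1=1$ to the maps
  \begin{equation*}
    \psi(g_1,\ldots,g_n):=(g_1\tau_1,\ldots,g_n\tau_n).
  \end{equation*}
  Their domain is the set of tuples of real matrices with $\det g_i>0$
  and $g_i\tau_i\in\cF$. Their complexity is bounded independently of
  $\tau$. We obtain $M,\lambda,c$, and we put $R:=T^{\kappa/2\lambda}$.

  Each quantity in \eqref{eq:mu} is less than $1/R$ on a subset of $B$
  of proportion $o(1)$. For $a$ this is the inductive hypothesis, for
  $x_i$ and $x_i-1728$ it is Duke's theorem, and for $\Phi_N$ it is
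  Step~2. We may therefore carry out Step~1 with
  $B':=B\cap\{\mu_M\ge1/R\}$, choosing $\theta$ so small that
  $H^{21}\le R$.

  For $\ell\in\cL_Q$ the tuple $(g_{\ell,i})_i$ lies in $Z(\Q,H)$. The
  primitive matrices $g_{\ell,1}$ have different determinants, so no
  two are proportional. As $Q$ is free, the points $g_{\ell,1}\tau_1$
  are at mutual distances $\gg H^{-20}$. A square of side $1/R$
  contains at most one of them. Thus $\#\cL_Q\le cH^\eta=cL^{1/4}$,
  which contradicts \eqref{eq:many}.
\end{proof}

\subsection{Simultaneous approach to the cusp}

\begin{Prop}\label{prop:cusp}
  Fix $i\ne k$, $A\ge1$ and $\kappa>0$. Then
  \begin{equation*}
    \E\bigl[y_i;\ y_i\ge T^\kappa\text{ and }y_i/A\le y_k\le y_i\bigr]=o(\log T).
  \end{equation*}
\end{Prop}
\begin{proof}
  Constants here may depend on $A$ and $\kappa$. By \eqref{eq:h-y} and
  Lemma~\ref{lem:fields}, both $\E y_i$ and $\E y_k$ are $O(\log T)$.

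  Suppose first that $K(P_i)\ne K(P_k)$. By Lemma~\ref{lem:galois}, the
  distribution of $Q_k$ for a given $Q_i$ is invariant under the
  $e$-th powers in the class group of $\Delta(P_k)$. By genus theory
  they have index $T^{o(1)}$. Markov's inequality gives
  $\Pr(y_k\ge T^\kappa/A)\ll T^{-\kappa}\log T$. For a given $Q_i$ this
  event therefore has probability at most $T^{-\kappa+o(1)}$, and the
  claim follows.

  Now suppose that the fields agree. Let $E,E'$ be curves with
  invariants $P_i,P_k$. Let $\cO_0:=\End E\cap\End E'$, and let
  $\Delta_0$ be its discriminant, so that $|\Delta_0|\le T^2$. The
  degree is a binary quadratic form on $\Hom(E,E')$ with discriminant
  $\Delta_0$. This is checked at each prime, where both period lattices
  are homothetic to orders and one order contains the other. The
  minimum $N_0$ of this form tends to infinity by strictness.

  Let $Q=\sigma P$ satisfy the conditions in the statement. Write
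  $\tau_k=(m\tau_i+b)/m'$ with $m,m'>0$ and $\gcd(m,b,m')=1$.
  Multiplication by $m$ maps $\Z+\Z\tau_i$ into $\Z+\Z\tau_k$. It
  defines a cyclic isogeny of degree $N=mm'$, which is the conjugate
  by $\sigma$ of a primitive $\varphi\in\Hom(E,E')$. From
  $m/m'=y_k/y_i\ge1/A$ we get $m\ge\sqrt{N/A}$.

  Let $p(\varphi,m)$ be the invariant of the quotient of $E$ by the
  subgroup of order $m$ in $\ker\varphi$. On $\C/(\Z+\Z\tau_i)$ the
  conjugate of this subgroup is generated by $1/m$. Hence
  $\sigma p(\varphi,m)=j(m\tau_i)$, and
  \begin{equation}\label{eq:third}
    y_i(\sigma P)\ll\frac1m\log^+|\sigma p(\varphi,m)|.
  \end{equation}
  The cyclic group $\ker\varphi$ is stable under $\cO_0$, and so are
  its subgroups. The discriminant of $p(\varphi,m)$ thus divides
  $\Delta_0$. This has two consequences. First,
  $h(p(\varphi,m))\ll\log T$ by Lemma~\ref{lem:fields}. Second,
  $my_i\le\sqrt{|\Delta_0|}$, and so
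  $N\le N_1:=A|\Delta_0|T^{-2\kappa}$.

  We sum \eqref{eq:third} over all possible pairs $(\varphi,m)$ and
  average over $\sigma$. With $d(N)$ the number of divisors, the
  expectation in the statement is
  \begin{equation}\label{eq:cusp-sum}
    \ll\log T\sum_{\substack{\varphi\text{ primitive}\\ \deg\varphi\le N_1}}
    \frac{d(\deg\varphi)}{\sqrt{\deg\varphi}}.
  \end{equation}
  A shortest vector and its negative contribute $O(N_0^{-1/3})$ to the
  sum. The number of other primitive vectors of degree at most $x$ is
  $O(x/\sqrt{|\Delta_0|})$, as in any plane lattice of this covolume.
  They contribute at most
  $T^{o(1)}\sqrt{N_1/|\Delta_0|}=T^{-\kappa+o(1)}$. So the sum in
  \eqref{eq:cusp-sum} tends to zero.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use induction on $n$. Constant polynomials are trivial because
$D(P)\ge3$, and we may assume that $F$ involves every variable. A
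finite union of thin sets is thin. By symmetry it therefore suffices
to treat the points with $D(P)=|\Delta(P_1)|$. We put into $\cE$ all
discriminants below a large constant, so that no $P_i$ is $0$ or
$1728$. We also put into $\cE$ the thin set which the inductive
hypothesis attaches to the leading coefficient $a$.

Parametrize $\cF^n$ by the coordinates $\Re\tau_i$ and $(\Im\tau_i)^2$,
and call this map $\psi$. Let $M$ be given by
Proposition~\ref{prop:count} for $\psi$ and $\eta=\e$. By the
inductive hypothesis, by \cite{bfz} and by \eqref{eq:sep}, there are
$M'\ge M$ and $\lambda_1\ge4$ such that
\begin{equation*}
  \mu_M(P)\ge\bigl(D(P)\|P\|\bigr)^{-\lambda_1}
\end{equation*}
for all $M'$-separated $P$ with no discriminant in the part of $\cE$
constructed so far. Let $\lambda,c$ be given by the proposition for
this $\lambda_1$.

Let $X$ be a power of $2$, and put $R=H=4X$. Suppose that such a point
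$P$ satisfies
\begin{equation*}
  X/2<D(P)\le X,\qquad|F(P)|<\bigl(D(P)\|P\|\bigr)^{-3\lambda}.
\end{equation*}
We have $\log\|P\|\le\pi\sqrt X+O(1)\le R$ and $D(P)\le R\le D(P)^3$.
Hence $\tau(P)$ lies in $\psi(Z(\Q,H))$. A square of side $R^{-4}$
contains at most one period in $\cF$ with $|\Delta|\le X$. There are
thus at most $c(4X)^\e$ possibilities for $\tau_1(P)$, and so for
$\Delta(P_1)$. Adding these discriminants to $\cE$ for every $X$ keeps
it thin. The theorem follows with constants $M'$ and $3\lambda$.

\subsection{Proof of Theorem~\ref{thm:prox}}

Let $a_i$ be the leading coefficient of $F$ with respect to $x_i$,
viewed as a polynomial in the other variables. Let $\cE$ be the union
of the thin sets given by Theorem~\ref{thm:lower} for
$F,a_1,\ldots,a_n$. Discriminants and separation are Galois invariant.
So far enough along the sequence, that theorem applies to every
$Q\in O_P$. With $T:=D(P)$ it gives
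\begin{equation}\label{eq:cap}
  \delta_F(Q)\ll\log T+y(Q).
\end{equation}
Fix large $Y,A$ and small $\kappa>0$. We divide $O_P$ into four parts.
Constants implied by $\ll$ do not depend on $Y,A,\kappa$.

\emph{(i) The part $y\le Y$.} By Proposition~\ref{prop:bulk} we have
$\delta_F\le\kappa\log T+O_Y(1)$ outside a subset of proportion
$o(1)$. On that subset we use \eqref{eq:cap}. The contribution to
$\E\delta_F$ is at most $(\kappa+o(1))\log T$.

\emph{(ii) The part $Y<y\le T^\kappa$.} Every $|\Delta(P_i)|$ tends to
infinity, so this part eventually has proportion $O(1/Y)$. By
\eqref{eq:cap} and \eqref{eq:low-weight} its contribution is
$\ll(1/Y+\kappa)\log T$.

\emph{(iii) The part where $y=y_i>T^\kappa$ and $y_k\ge y_i/A$ for
  some $k\ne i$.} By \eqref{eq:cap} and Proposition~\ref{prop:cusp}
its contribution is $o(\log T)$.

\emph{(iv) The part where $y=y_i>T^\kappa$ and $y_k<y_i/A$ for all
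  $k\ne i$.} For large $T$ we have $\log T\le y_i/A$. Put
$d_i:=\deg_{x_i}F$. Theorem~\ref{thm:lower} for $a_i$, together with
\eqref{eq:j-size}, gives a constant $C$ independent of $A$ with
\begin{equation*}
  |a_i(Q)|\ge\exp(-Cy_i/A),\qquad
  |F(Q)-a_i(Q)Q_i^{d_i}|\le|Q_i|^{d_i-1}\exp(Cy_i/A).
\end{equation*}
As $|Q_i|\gg\exp(2\pi y_i)$, the term $a_i(Q)Q_i^{d_i}$ dominates if
$A\ge C$. Hence $\delta_F(Q)\ll y_i/A$. By \eqref{eq:h-y} and
Lemma~\ref{lem:fields}, the contribution is $\ll(\log T)/A$.

Altogether
\begin{equation*}
  \limsup\frac{\E\delta_F}{\log T}\ll\kappa+\frac1Y+\frac1A,
\end{equation*}
and the right side is arbitrarily small.

\subsection{Proof of Theorem~\ref{thm:norm}}

Let $\cE$ be the union of the sets given by Theorem~\ref{thm:prox} for
the conjugates $F'$ of $F$. The left side of \eqref{eq:norm} is the
average of $\log|F^\sigma(\sigma P)|$ over
$\sigma\in\Gal(\bar\Q/\Q)$. We have
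\begin{equation*}
  0\le\delta_{F^\sigma}(\sigma P)\le\sum_{F'}\delta_{F'}(\sigma P).
\end{equation*}
By Theorem~\ref{thm:prox} and \eqref{eq:h-y}, that average equals
$\sum_i\deg_{x_i}F\cdot h(P_i)+o(\log D(P))$. Now apply
Lemma~\ref{lem:fields}.

\subsection{Proof of Corollary~\ref{cor:units}}

Call a special point a \emph{unit point} if the value of $F$ there is
an algebraic unit. We claim that for each special subvariety $V$
meeting $\{F=0\}$ there is a thin set $\cE_V$ such that the
$\cE_V$-regular unit points are not Zariski dense in $V$. Granting
this, their closure is a finite union of smaller special subvarieties
by \cite{pila}. We start with $V=Y(1)^n$ and repeat the argument on
each component that meets $\{F=0\}$. The process ends after finitely
many steps and proves the corollary.

The claim is trivial if $F$ vanishes on $V$. So assume that it does
not, in which case $w:=\dim V>0$. There is a finite surjection
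$Y_1\times\cdots\times Y_w\to V$ from a product of congruence modular
curves. Composing with $w$ of the coordinates gives the natural finite
map $\pi$ to $Y(1)^w$. We denote these coordinates by
$j_1,\ldots,j_w$. Let $f$ be the pullback of $F$. On the product of the
compactified curves,
\begin{equation*}
  \dv f=Z-\sum_iB_i,
\end{equation*}
where $B_i$ is pulled back from a cuspidal divisor on the $i$-th
factor, and $Z\ne0$ is effective with no boundary component.
Restricting to general fibers shows that the numbers $\deg B_i$ are
non-negative and not all zero.

By the Manin-Drinfeld theorem there are $m\ge1$ and a product $u$ of
modular units on the factors such that $g:=f^mu$ has divisor
$mZ-\sum_ie_i\,j_i^*(\infty)$. Here the integers $e_i\ge0$ are not all
zero. The function
\begin{equation*}
  \delta_g:=\sum_ie_i\log^+|j_i|-\log|g|
\end{equation*}
is bounded below. The norm $G$ of $g$ under $\pi$ is a polynomial of
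degree $e_i\deg\pi$ in $j_i$. The sum of $\delta_g$ over a fiber of
$\pi$, with multiplicities, is $\delta_G+O(1)$. Therefore
$\delta_g\le\delta_G\circ\pi+O(1)$. All these objects are defined over
a number field, and the same inequality holds for their finitely many
conjugates. Let $\cE_V$ be given by Theorem~\ref{thm:prox} for the
conjugates of $G$, as polynomials in the variables with $e_i>0$.

If the claim fails, there is a sequence of $\cE_V$-regular unit points
that meets each proper closed subset of $V$ finitely often. Lift them
to points $\xi$ of $\prod Y_i$. Then $\pi(\xi)$ is a strict sequence.
By Theorem~\ref{thm:prox} and Lemma~\ref{lem:fields}, the average of
$\log|\sigma(g(\xi))|$ over $\sigma$ tends to infinity.

On the other hand, $1/u$ is integral over $\bar\Q[j_1,\ldots,j_w]$. So
there is a fixed positive integer $c$ such that $c/u(\xi)$ is an
algebraic integer. As $f(\xi)$ is a unit, the same average is at most
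$\log c$. This contradiction proves the claim.

\end{document}
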